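\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\df}{\mathfrak d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Stability of projective metrisability]{Stability of projective
metrisability;\\ almost minimizing paths and Beltrami's theorem}
\author{Claude}
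\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltrami's theorem says that a Riemannian metric whose geodesics are
straight lines has constant curvature. We prove a sharp quantitative
version for bounded measurable, uniformly positive metrics on a convex
domain of any dimension. The mean amount by which chords fail to be
shortest controls the squared $L^2$--distance to the metrics of constant
curvature with straight geodesics. If no segment is longer than the
distance of its endpoints by more than $\de$, then the distance function
is within $C\sqrt\de$ of that of such a metric. Neither the exponents nor
the $L^2$--norm can be improved. An interior $L^2$--estimate is proved for
every smooth projective structure, for measurable Riemannian metrics and
for continuous Lorentzian metrics. It needs only the paths in an
arbitrarily narrow cone of directions, and gives a stability theorem for
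the determination of a space--time metric by freely falling particles. The
main step is an estimate for the metrisability operator in a negative
Sobolev norm, which replaces the chain rule for rough metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Suppose that one is given a family of unparametrized paths on a manifold,
and asks for the metrics which have these paths as their geodesics. For the
straight lines in a domain of $\R^n$, this question goes back to Beltrami
\cite{Beltrami}, who found that the metric must have constant curvature. For
the geodesics of a general linear connection, it is the metrisability
problem of projective differential geometry. In Lorentzian signature, it
arises when one tries to recover space--time from freely falling particles
without using clocks, as proposed by Ehlers, Pirani and Schild \cite{EPS};
see Problems 1 and 2 in \cite{Matveev-GR}.

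The exact problem has a well developed theory. By the work of Sinjukov and
Mike\v s \cite{Sinjukov,Mikes}, and its invariant formulation by Eastwood
and Matveev \cite{EM}, a non--linear change of variables $g\mapsto\si(g)$
turns it into a linear equation $D\si=0$ of finite type. Beltrami's theorem
is also known to hold under very weak regularity assumptions, see Section 15
of \cite{Busemann} and the survey \cite{Papadopoulos}. These results assume
that the given paths are exactly geodesics.

In this article, we solve the corresponding stability problem: if the given
paths are \emph{almost} shortest for a metric $g$, how far is $g$ from a
metric for which they are geodesics? We are not aware of an earlier
estimate of this kind, even for straight lines in the plane. The error is
measured by the \emph{excess} of a path, which is the difference between its
length and the distance of its endpoints. This involves no derivatives of
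$g$, and we assume no bounds on derivatives and no modulus of continuity.
Our model for the form of the answer is the rigidity estimate of Friesecke,
James and M\"uller \cite{FJM}, which quantifies the fact that a map whose
derivative is everywhere a rotation is a rigid motion.

The general result is Theorem \ref{thm-main}. Fix a projective structure,
an open family of its geodesic segments, and a uniform bound for $g$ and
$g^{-1}$. If the integral $E(g)$ of the excess over the family is small,
then, near a given compact set, there is a smooth metric $g_0$ with the
prescribed geodesics such that
$$
\|g-g_0\|^2_{L^2}\leq C\,E(g).
$$
This holds for measurable Riemannian metrics, and for continuous Lorentzian
metrics if the segments are timelike. It is not assumed that $g$ is close to
a smooth metric, or that the projective structure is metrisable. For
negatively curved closed manifolds, and for the Schwarzschild and Kerr
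space--times, it follows that the excess controls the distance to the
constant multiples of the given metric, see Corollary \ref{cor-main}.

For straight lines in a bounded convex domain, we obtain the estimate up to
the boundary and without a smallness assumption in Theorem \ref{thm-flat}.
There we also prove the uniform estimate $|d_g-d_{g_0}|\leq C\sqrt\de$ for
the distance functions, where $\de$ is the largest excess of a segment.
Proposition \ref{prop-sharp} shows that these estimates are sharp.

The difficulty is that the excess and the operator $D$ involve different
non--linear functions of $g$. In Section \ref{2}, we use distance functions
as calibrations to show that the excess bounds the Euler--Lagrange
expression of the length functional in $H^{-1}$. In the flat case, this
expression underlies Hamel's approach to Hilbert's fourth problem
\cite{Hamel}. For a smooth metric, $D\si(g)$ can be computed from it by the
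chain rule, but for a rough metric that computation makes no sense. In
Section \ref{3}, we show that the Euler--Lagrange expression nevertheless
behaves like an elliptic operator, because it depends smoothly on the
direction. The mechanism is that of velocity averaging in kinetic theory
\cite{GLPS}. It provides just enough regularity to bound $D\si(g)$ in a
negative Sobolev space, see Proposition \ref{prop-chain}. In Section
\ref{4}, this is combined with the prolongation of $D$ from \cite{EM}. Our
use of Lipschitz truncation, and the passage from interior to global
estimates by a Whitney covering, follow \cite{FJM}.

\section{The excess of a family of geodesics}\label{2}

\subsection{The metrisability equation}\label{2.1}
Let $M$ be a smooth manifold without boundary, of dimension $n\geq2$. Two
torsion--free connections on $TM$ have the same unparametrized geodesics if
and only if their difference is \emph{pure trace}, i.e.~of the form
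$T^c_{ab}=\de^c_a\Upsilon_b+\de^c_b\Upsilon_a$. At a point, this is
equivalent to $T(v,v)$ being proportional to $v$ for all $v$ in a non--empty
open set. A \emph{projective structure} is an equivalence class of such
connections. We fix one, as well as an auxiliary Riemannian metric $h$, which
is used for norms, measures and determinants. We let $\nabla$ be the
connection in the class which preserves the volume density of $h$.

For a non--degenerate symmetric bilinear form $g$, put
\begin{equation}\label{sigma}
\si(g):=|\det g|^{1/(n+1)}g^{-1}.
\end{equation}
This change of variables is a diffeomorphism, with inverse given by
$g^{-1}=|\det\si|\,\si$. The \emph{metrisability operator} is
$$
(D\si)_a{}^{bc}:=\nabla_a\si^{bc}-\de_a^b\mu^c-\de_a^c\mu^b,\qquad
\mu^c:=\tfrac1{n+1}\nabla_d\si^{dc}.
$$
If $g$ is smooth with Levi--Civita connection $\nabla+T$, then $\si=\si(g)$
satisfies
\begin{equation}\label{nabla-sigma}
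\nabla_a\si^{bc}=-T^b_{ad}\si^{dc}-T^c_{ad}\si^{bd}
+\tfrac2{n+1}T^d_{ad}\si^{bc}.
\end{equation}
Hence $D\si(g)$ is a linear function of $T$, which vanishes if $T$ is pure
trace. Conversely, $D\si(g)=0$ implies that $g$ has the same geodesics as
$\nabla$. This is proved in Section 2 of \cite{EM}, by an argument which
applies in any signature. We call such smooth metrics \emph{compatible}.

For the flat connection on a connected open subset of $\R^n$, the solutions
of $D\si=0$ are the polynomials
\begin{equation}\label{flat-sol}
\si^{ab}=s^{ab}+x^am^b+x^bm^a+\nu\, x^ax^b
\end{equation}
with constant $s$, $m$ and $\nu$, and the compatible metrics have constant
curvature, see Section 5 of \cite{EM}. We write $\cS$ for the space of these
polynomials.

\subsection{The notion of excess}\label{2.2}
For $w\in T_xM$ let $\ga_w(t):=\exp_x((t-1)w)$, $t\in[0,1]$, be the geodesic
of $\nabla$ which ends at $x$ with velocity $w$. Fix an open set $\cV$ of
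non--zero vectors $w$ for which $\ga_w$ is defined. We say that $\cV$
\emph{covers} a point $x$ if there is a $w\in\cV\cap T_xM$ such that $\exp_x$
is a local diffeomorphism at $-w$. The covered points form an open set. For
example, one may take all short vectors in an open field of cones.

\begin{definition}\label{def-adm}
Let $\La\geq1$. A field $g$ of non--degenerate symmetric bilinear forms with
$|g|,|g^{-1}|\leq\La$ everywhere is called \emph{admissible} in either of the
following cases.

(R) $g$ is Borel measurable and positive definite.

(L) $g$ is a continuous, time oriented metric of signature $(+,-,\dots,-)$.
For each $w\in\cV$, the curve $\ga_w$ is future directed timelike and
$g(w,w)\geq\La^{-1}|w|^2$.
\end{definition}

In both cases, we write $L_g(\ga)=\int\sqrt{g(\dot\ga,\dot\ga)}\,dt$. In case
(R), $d_g(p,x)$ is the infimum of the lengths of piecewise $C^1$ curves from
$p$ to $x$. In case (L), it is the supremum of the lengths of the future
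directed timelike ones, and may be infinite. Since $d_g$ is continuous in the
first case and lower semicontinuous in the second, the integrand below is
measurable.

\begin{definition}\label{def-exc}
The \emph{excess} of $\ga=\ga_w$ is
$e_g(\ga):=|L_g(\ga)-d_g(\ga(0),\ga(1))|$. The \emph{total excess} of $g$ is
$E(g):=\int_{\cV}e_g(\ga_w)\,dw\in[0,\infty]$.
\end{definition}

From now on, we fix $\La$ and one of the two cases. Constants $C$ and $c$ may
depend on all fixed data, but never on $g$.

\subsection{The local setting}\label{2.3}
Let $x_0$ be covered by $\cV$, and let $w_0$ be a vector as in the
definition. We work in a chart around $x_0$. The map
$w\mapsto(\ga_w(0),\ga_w(1))$ is a local diffeomorphism at $w_0$, and we
write its inverse as $(p,x)\mapsto v_p(x)\in\cV\cap T_xM$. We use it for $p$
in the closure of a coordinate ball $Q$ around $\ga_{w_0}(0)$, and for
$|x-x_0|\leq3r_0$. For fixed $x$, the map $p\mapsto v_p(x)$ is a local
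diffeomorphism. For fixed $p$, the vector field $v_p$ is the radial field of
the geodesics emanating from $p$. In particular, $\nabla_{v_p}v_p$ is
proportional to $v_p$.

Shrinking $Q$ and $r_0$, we find a closed ball $Z\subset\R^n$ with center
$w_0$ and radius $2a$, and a compact set $K_0$ of non--degenerate symmetric
matrices, with the following properties:
\begin{itemize}
\item $|v_p(x)-w_0|\leq a$ for all $p$ and $x$ as above;
\item all admissible metrics have values in $K_0$ for $|x-x_0|\leq3r_0$;
\item $g(v,v)>0$ for all $g\in K_0$ and $v\in Z$.
\end{itemize}
In case (L), the vectors in $Z$ are future directed, since $Z$ is connected.
We also fix a compact neighborhood $K$ of $K_0$ whose elements are
non--degenerate, of the same signature, and positive on $Z$. Finally, $B$ is
the ball with center $x_0$ and a radius $r\leq r_0$ to be chosen later, and
$tB$ is the concentric ball of radius $tr$.

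For $g\in K$ and $v\in Z$, put
$$
F(g,v):=\sqrt{g(v,v)},\qquad
\be(g,v):=\partial_vF(g,v)=\frac{g(v,\cdot)}{F(g,v)}.
$$
To a measurable field $g$ with values in $K$, we associate the one--forms
$$
b_p[g](x):=\be(g(x),v_p(x)),\qquad \Th_p[g]:=\iota_{v_p}d\,b_p[g].
$$
Here $d$ acts on the variable $x$ in the sense of distributions. Since
$b_p[g]$ is bounded, the \emph{defect}
$$
\df(g):=\Big(\int_Q\|\Th_p[g]\|^2_{H^{-1}(B)}\,dp\Big)^{1/2}
$$
is finite. For smooth metrics, $\Th_p$ has a simple meaning.

\begin{lemma}\label{lem-smooth}
(1) If $g$ is compatible and has values in $K$, then $\Th_p[g]=0$.

(2) There is a smooth family of linear maps $A(x,g,p)$, for $g$ in the
interior of $K$, such that every smooth metric with values there satisfies
\begin{equation}\label{chain}
D\si(g)(x)=\int_QA(x,g(x),p)\,\Th_p[g](x)\,dp.
\end{equation}
\end{lemma}
\begin{proof}
Let $\nabla^g=\nabla+T$ be the Levi--Civita connection, $v=v_p$ and
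$w=v/F$. Then $g(w,w)=1$ and $b_p=g(w,\cdot)$, so
$\iota_wdb_p=g(\nabla^g_ww,\cdot)$. Since $\nabla_vv$ is proportional to $v$,
this gives
$$
\Th_p[g]=F^{-1}g\big(T(v,v)^\perp,\cdot\big),
$$
where $\perp$ denotes the $g$--orthogonal projection along $v$. This proves
(1).

For fixed $(x,g)$, the right hand side defines a linear map $P$ from the
symmetric tensors $T$, modulo pure trace ones, to $L^2(Q,\R^{n*})$. It is
injective, since the vectors $v_p(x)$ fill an open set. So $(P^*P)^{-1}P^*$
is a left inverse, which is given by integration over $Q$ and depends
smoothly on $(x,g)$. By \eqref{nabla-sigma}, $D\si(g)$ is a linear function
of the class of $T$, and (2) follows.
\end{proof}

\subsection{Distance functions as calibrations}\label{2.4}
We next show that the excess controls the defect. In case (L), we use the
following truncation result, which is the case of exponent one in Proposition
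A.1 of \cite{FJM}. For $u\in W^{1,1}(B)$ and $t>0$, there is a Lipschitz
function $\tilde u$ on $B$ such that
\begin{equation}\label{trunc}
|d\tilde u|\leq Ct,\qquad
|\{\tilde u\neq u\}|\leq\frac Ct\int_{\{|du|>t\}}|du|\,dx .
\end{equation}

\begin{prop}\label{prop-cal}
Every admissible metric satisfies $\df(g)^2\leq C\,E(g)$.
\end{prop}
\begin{proof}
Fix $p\in Q$ and write $v=v_p$ and $b=b_p[g]$. On $3B$, put
$u(x):=d_g(p,x)$ and $\ell(x):=L_g(\ga_{v(x)})$. Let $\kappa=-1$ in case (R)
and $\kappa=1$ in case (L), so that $\psi:=\kappa(u-\ell)\geq0$ is the excess
of $\ga_{v(x)}$. Put $J:=\int_{3B}\psi\,dx$. The integral of $J$ over
$p\in Q$ is at most $CE(g)$, so it suffices to prove that
$\|\Th_p[g]\|^2_{H^{-1}(B)}\leq CJ$. We may assume that $J$ is finite, and
then $u\in L^1(3B)$.

Appending coordinate segments to curves shows that
$$
\kappa\big(\partial_wu-F(g,w)\big)\geq0\qquad\text{for all }w\in Z
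$$
in the sense of distributions. Since $Z$ has interior points, $du$ is a
measure. Write it as $\al\,dx+m^s$ with $m^s$ singular. Almost everywhere, we
have $\kappa(\al(w)-F(g,w))\geq0$ for all $w\in Z$. In case (R), $u$ is
uniformly Lipschitz, so $m^s=0$ and $|\al|\leq C$. In case (L), we have
$m^s(w)\geq0$ for all $w\in Z$. Since $Z$ contains the ball of radius $a$
around $v(x)$, this implies that $a|m^s|\leq m^s(v)$.

Put $\ph:=\kappa(\al(v)-F(g,v))\geq0$. The function $\ell$ is absolutely
continuous along the flow lines of $v$, with derivative $F(g,v)$. Thus the
derivative of $\psi$ along $v$ is the positive measure $\ph\,dx+m^s(v)$.
Testing against a cutoff function which equals one on $2B$ and integrating
by parts, we get
\begin{equation}\label{mass}
\int_{2B}\ph\,dx+|m^s|(2B)\leq CJ.
\end{equation}
For $|z|\leq a$, Taylor expansion of $F(g,\cdot)$ at $v$ gives
$$
0\leq\kappa\big(\al(v+z)-F(g,v+z)\big)\leq\ph+\kappa(\al-b)(z)+C|z|^2.
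$$
Choose $z$ in the direction of $-\kappa(\al-b)$ and of length
$c\min(|\al-b|,1)$, with $c$ small. This shows that
\begin{equation}\label{huber}
\min\big(|\al-b|^2,|\al-b|\big)\leq C\ph.
\end{equation}
For any Lipschitz function $\tilde u$ we have
$\Th_p[g]=\iota_vd(b-d\tilde u)$, and hence
\begin{equation}\label{exact}
\|\Th_p[g]\|_{H^{-1}(B)}\leq C\|b-d\tilde u\|_{L^2(B)}.
\end{equation}
In case (R), $\al-b$ is bounded, so the result follows from
\eqref{mass}--\eqref{exact} with $\tilde u=u$.

In case (L), \eqref{mass} and \eqref{huber} show that on $2B$ we can write
$du=b+f+m$. Here $|f|\leq1$, $\int|f|^2\leq CJ$, and $m$ is a measure of mass
at most $CJ$. Indicating mollification by a subscript $s<r$, we get
$du_s=b_s+f_s+m_s$ on $B$. Let $t$ be twice a uniform bound for $|b|+1$. Where
$|du_s|>t$, we have $|du_s|\leq2|m_s|$. So \eqref{trunc} provides a function
$\tilde u$ with $|d\tilde u|\leq C$, which equals $u_s$ outside of a set of
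measure at most $CJ$. Almost everywhere on $\{\tilde u=u_s\}$, the form
$d\tilde u-b_s$ is bounded and equals $f_s+m_s$, so its square norm is at
most $C(|f_s|^2+|m_s|)$. Consequently,
$\|b_s-d\tilde u\|^2_{L^2(B)}\leq CJ$. Since $b_s\to b$ in $L^2(B)$ as
$s\to0$, the result follows from \eqref{exact}.
\end{proof}

\section{Estimates in terms of the defect}\label{3}

We stay in the setting of Section \ref{2.3}. We write $\partial_p$ for
derivatives with respect to $p\in Q$, and $V(p):=v_p(x_0)$.

\subsection{Dependence on the direction}\label{3.1}
We need two elementary facts. The first says that a metric can be recovered
from the way in which $b_p$ varies with $p$.

\begin{lemma}\label{lem-alg}
For $g,g'\in K$ and $|x-x_0|\leq r_0$, put
$f(p):=\be(g,v_p(x))-\be(g',v_p(x))$. Then $(\partial_pf)(v_p(x))=0$, and
$$
c\,|g-g'|\leq\|\partial_pf\|_{L^2(Q)},\qquad\|f\|_{C^2(Q)}\leq C|g-g'|.
$$
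\end{lemma}
\begin{proof}
For a symmetric matrix $k$, put $G_k(v):=k(v,v)/(F(g,v)+F(g',v))$. Then
$f(p)=(\partial_vG_k)(v_p(x))$ for $k=g-g'$, which gives the upper bound.
Since $G_k$ is homogeneous of degree one, its Hessian at $v$ annihilates $v$.
This gives the first claim.

For the lower bound, we let $k$ range over all matrices of norm one,
independently of $g$ and $g'$. By compactness, it suffices to show that the
Hessian of $G_k$ cannot vanish on an open set. If it did, $G_k$ would locally
be a non--zero linear form. Then $F(g,\cdot)+F(g',\cdot)$ would be a rational
function. The product of this function with $F(g,\cdot)-F(g',\cdot)$ is a
polynomial, so $F(g,\cdot)$ would be rational, too. Thus $g(v,v)$ would be the
square of a linear form, which contradicts the fact that $g$ has rank
$n\geq2$.
\end{proof}

The second fact plays the role of ellipticity. It expresses that, for a
fixed frequency, only a null set of directions is characteristic.

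\begin{lemma}\label{lem-symb}
For each $\ep>0$ there is a constant $C_\ep$ such that, for all unit
covectors $\xi$ and all $\phi\in H^2(Q,\mathbb C^{n*})$,
$$
\|\partial_p\phi\|_{L^2}\leq\ep\|\phi\|_{H^2}
+C_\ep\big(\|\iota_V(\xi\wedge\phi)\|_{L^2}
+\|\iota_V\partial_p\phi\|_{L^2}\big).
$$
\end{lemma}
\begin{proof}
Otherwise, there are sequences $\xi_j$ and $\phi_j$ with
$\|\phi_j\|_{H^2}=1$ and $\|\partial_p\phi_j\|_{L^2}\geq\ep$, for which the
two terms in the bracket tend to zero. Passing to a subsequence, we may assume
that $\xi_j\to\xi$, and that $\phi_j\to\phi$ in $H^1(Q)$. Then
$\partial_p\phi\neq0$, while $\xi(V)\phi=\phi(V)\xi$ and
$(\partial_p\phi)(V)=0$. Since $V$ is a local diffeomorphism, $\xi(V)$ is
non--zero almost everywhere. So the first equation shows that $\phi=\zeta\xi$
for a function $\zeta\in H^1(Q)$. The second one then gives
$\partial_p\zeta=0$, a contradiction.
\end{proof}

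\subsection{An elliptic estimate for differences of metrics}\label{3.2}
We write $\|\cdot\|_{-1}$ for the norm of $L^2(Q,H^{-1}(\R^n))$. The next
result requires no smallness of $g-g'$.

\begin{prop}\label{prop-gar}
If $r$ is sufficiently small, then the following holds for all
$\chi\in C_c^\infty(B)$ and all measurable fields $g$ and $g'$ with values in
$K$, defined near the support of $\chi$. With $f:=b_p[g]-b_p[g']$, we have
$$
\|\chi(g-g')\|_{L^2}\leq C\big(\|\chi(\Th_p[g]-\Th_p[g'])\|_{-1}
+\|\chi f\|_{-1}+\|d\chi\otimes f\|_{-1}\big).
$$
\end{prop}
\begin{proof}
The constants in this proof do not depend on $r$ or $\chi$. Put
$\phi:=\chi f$ and $X:=\|\chi(g-g')\|_{L^2}$. By Lemma \ref{lem-alg},
$$
cX\leq\|\partial_p\phi\|_{L^2(\R^n\times Q)},\qquad
\|\phi\|_{L^2(\R^n,H^2(Q))}\leq CX.
$$
Take the Fourier transform $\hat\phi(\xi,p)$ in $x$. For $|\xi|\geq1$, apply
Lemma \ref{lem-symb} to $\hat\phi(\xi,\cdot)$ and $\xi/|\xi|$. For $|\xi|<1$,
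use the interpolation inequality
$\|\partial_p\hat\phi\|_{L^2}\leq\ep\|\hat\phi\|_{H^2}
+C_\ep\|\hat\phi\|_{L^2}$ on $Q$. Squaring and integrating over $\xi$, we get
\begin{equation}\label{gar1}
cX\leq C\ep X+C_\ep\big(\|\iota_Vd\phi\|_{-1}
+\|\iota_V\partial_p\phi\|_{L^2}+\|\phi\|_{-1}\big).
\end{equation}
Now $y:=V-v_p$ satisfies $|y|\leq Cr$ on $B$. By Lemma \ref{lem-alg},
$\iota_V\partial_p\phi=\iota_y\partial_p\phi$, so this term has norm at most
$CrX$. Next,
$$
\iota_Vd\phi=\chi\big(\Th_p[g]-\Th_p[g']\big)
+\iota_{v_p}(d\chi\wedge f)+\iota_yd\phi .
$$
The components of the last summand are
$$
\partial_j(y^j\phi_i)-\partial_i(y^j\phi_j)
-(\partial_jy^j)\phi_i+(\partial_iy^j)\phi_j ,
$$
so $\|\iota_yd\phi\|_{-1}\leq CrX+C\|\phi\|_{-1}$. Inserting this into
\eqref{gar1}, we find that the coefficient of $X$ on the right hand side is
$C\ep+CC_\ep r$. Choosing first $\ep$ and then $r$ small, we can absorb this
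term, which completes the proof.
\end{proof}

From now on, $r$ is fixed such that Proposition \ref{prop-gar} holds; any
smaller radius may be used as well. We apply the proposition to the translates
of a metric, and to compatible metrics.

\begin{cor}\label{cor-gar}
Let $g$ be admissible.

(1) For $|z|\leq r/8$, we have
$\|g(\cdot+z)-g\|_{L^2(B/2)}\leq C(\df(g)+|z|)$.

(2) If $g_0$ is a compatible metric on $B$ with values in $K$, then
$$
\|g-g_0\|_{L^2(B/2)}\leq C\big(\df(g)+\|g-g_0\|_{L^1(B)}\big).
$$
\end{cor}
\begin{proof}
Fix a smooth function $\chi_1$ with values in $[0,1]$ and support in
$\frac34B$, which equals one on $B/2$.

(1) Put $g':=g(\cdot+z)$ and $\chi:=\chi_1$. Then
$b_p[g']=b_p[g](\cdot+z)+O(|z|)$ pointwise. Translating a bounded function by
$z$ changes it locally by $O(|z|)$ in $H^{-1}$. So the last two terms in
Proposition \ref{prop-gar} are $O(|z|)$. Moreover, $v_p-v_p(\cdot+z)$ is
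$O(|z|)$ in $C^1$. Thus $\Th_p[g']$ differs from $\Th_p[g](\cdot+z)$ by
$O(|z|)$ in $H^{-1}(\frac78B)$, and the first term is at most
$C(\df(g)+|z|)$.

(2) Put $g':=g_0$, $\chi:=\chi_1^n$ and $k:=g-g_0$. By Lemma
\ref{lem-smooth}, the first term is at most $C\df(g)$. The space
$L^{2n/(n+1)}(\R^n)$ embeds into $H^{-1}(\R^n)$. Using H\"older's inequality,
we bound the other two terms by a multiple of
$$
\|\chi_1^{n-1}k\|_{L^{2n/(n+1)}}\leq
\|\chi_1^nk\|_{L^2}^{(n-1)/n}\,\|k\|_{L^1(B)}^{1/n}.
$$
The claim now follows from Young's inequality.
\end{proof}

\subsection{A substitute for the chain rule}\label{3.3}
The identity \eqref{chain} is meaningless for a rough metric, since it
multiplies a distribution by a measurable function. We can now recover the
estimate which it suggests. Put $q:=\frac{2n}{2n-1}$, so that $W^{-1,q}$ is
the dual of $W_0^{1,2n}$.

\begin{prop}\label{prop-chain}
Every admissible metric satisfies
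$$
\|D\si(g)\|_{W^{-1,q}(B/4)}\leq C\,\df(g).
$$
\end{prop}
\begin{proof}
Since $\si(g)$ is bounded, we may assume that $\df(g)\leq r/8$. Take any
$s>0$ with $\df(g)\leq s\leq r/8$. It suffices to bound the left hand side by
$Cs$. Let $g_s$ be the convolution of $g$ with a standard mollifier $\eta_s$
supported in the ball of radius $s$. Since $\int\partial\eta_s=0$, part (1) of
Corollary \ref{cor-gar} gives
\begin{equation}\label{moll}
\|g_s-g\|_{L^2(B/4)}\leq Cs,\qquad\|\partial g_s\|_{L^2(B/4)}\leq C.
\end{equation}

The values of $g_s$ need not lie in $K$. So we multiply $\si$, $\be$ and $A$
by a cutoff function in the variable $g$, which is supported in the interior
of $K$ and equals one on an open neighborhood $K_1$ of $K_0$. The resulting
functions are defined for all symmetric matrices and have bounded derivatives.
We keep the notation for them, noting that $\si(g)$ and $\Th_p[g]$ are
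unchanged. Now write
$$
D\si(g_s)=\int_QA(x,g_s,p)\,\Th_p[g_s]\,dp+R .
$$
By Lemma \ref{lem-smooth}, $R$ vanishes where $g_s\in K_1$. On the rest of
$B/4$ we have $|g_s-g|\geq c$, so this set has measure at most $Cs^2$. Since
$|R|\leq C(1+|\partial g_s|)$, it follows from \eqref{moll} and the
Cauchy--Schwarz inequality that $\|R\|_{L^1(B/4)}\leq Cs$.

Next, $\Th_p[g_s]-\Th_p[g]=\iota_{v_p}d(b_p[g_s]-b_p[g])$. So by
\eqref{moll}, the norm of $\Th_p[g_s]$ in $L^2(Q,H^{-1}(B/4))$ is at most
$\df(g)+Cs\leq Cs$. Let $\zeta$ be a test field with support in $B/4$ and
$\|\zeta\|_{W^{1,2n}}\leq1$. Then $\zeta$ is bounded in $L^\infty$ and in
$H^1$. By \eqref{moll}, the fields $A(x,g_s,p)^t\zeta$ are bounded in
$H^1_0(B/4)$, uniformly in $p$. We conclude that
$|\langle D\si(g_s),\zeta\rangle|\leq Cs$.

Finally, $\si(g)-\si(g_s)$ has norm at most $Cs$ in $L^2(B/4)$, and hence in
$L^q(B/4)$. Since $D$ has first order, this completes the proof.
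\end{proof}

\section{Stability}\label{4}

\subsection{The linear estimate}\label{4.1}
The last ingredient is a Korn inequality for $D$. We use two standard
results. The first is the inequality of Ne\v cas, see \cite{Necas,AG}: on a
bounded Lipschitz domain in $\R^n$, for $j\in\mathbb Z$ and $1<q<\infty$, a
distribution which lies in $W^{j-1,q}$ together with its first derivatives
lies in $W^{j,q}$, and
$$
\|f\|_{W^{j,q}}\leq C\big(\|\partial f\|_{W^{j-1,q}}+\|f\|_{W^{j-1,q}}\big).
$$
The second is Peetre's lemma. If $P$ is a bounded and $P'$ a compact operator
on a Banach space and $\|f\|\leq C(\|Pf\|+\|P'f\|)$ for all $f$, then
$\ker P$ is finite dimensional, and the distance from $f$ to $\ker P$ is
bounded by a multiple of $\|Pf\|$.

\begin{lemma}\label{lem-korn}
Let $U_1\subset M$ be a relatively compact open set with smooth, possibly
empty, boundary. The solutions of $D\si=0$ in $L^q(U_1)$ are smooth and form a
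finite dimensional space. For each $\si\in L^q(U_1)$ there is a solution
$\si_0$ with
$$
\|\si-\si_0\|_{L^q(U_1)}\leq C\|D\si\|_{W^{-1,q}(U_1)}.
$$
\end{lemma}
\begin{proof}
We follow the prolongation in Section 3 of \cite{EM}, keeping track of $D\si$.
In a chart, let $\equiv_j$ denote equality modulo linear combinations, with
smooth coefficients, of derivatives of $\si$ and $D\si$ of order at most $j$.
By definition, $\partial_a\si^{bc}\equiv_0\de_a^b\mu^c+\de_a^c\mu^b$. Apply
$\partial_e$, alternate over $e$ and $a$, and contract $a$ with $b$. This gives
$\partial_e\mu^c\equiv_1\de^c_e\nu$, where $\nu:=\frac1n\partial_a\mu^a$.
Differentiating, alternating and contracting once more, we get
$(n-1)\partial_e\nu\equiv_20$. Hence all third derivatives of $\si$ satisfy
$\partial^3\si\equiv_20$.

Cover $U_1$ by finitely many Lipschitz coordinate domains contained in $U_1$,
and apply the Ne\v cas inequality three times on each of them. This leads to
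$$
\|\si\|_{L^q}\leq C\big(\|D\si\|_{W^{-1,q}}+\|\si\|_{W^{-1,q}}\big).
$$
The inclusion of $L^q$ into $W^{-1,q}$ is compact, so Peetre's lemma applies.
For a solution, the relation $\partial^3\si\equiv_20$ allows us to gain one
derivative at a time, which proves smoothness.
\end{proof}

\subsection{General projective structures}\label{4.2}
We are ready to prove the first main result.

\begin{thm}\label{thm-main}
Let $M$ be a manifold of dimension $n\geq2$ with a smooth projective
structure, and let $\cV$ be as in Section \ref{2.2}. Let $N\subset M$ be a
compact set all of whose points are covered by $\cV$, and let $\La\geq1$. Then
there are an open neighborhood $U$ of $N$ and constants $\ep,C>0$ with the
following property.

If $g$ is an admissible metric of type (R) or (L) with $E(g)\leq\ep$, then
there is a smooth compatible metric $g_0$ on $U$, of the same signature, such
that $|g_0|,|g_0^{-1}|\leq C$ and
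$$
\int_U|g-g_0|^2\leq C\,E(g).
$$
\end{thm}
\begin{proof}
Choose a neighborhood $U_1$ of $N$ as in Lemma \ref{lem-korn}, whose closure
is covered by $\cV$. This closure lies in the union of finitely many balls
$B/4$ of the kind used in Section \ref{3}. By Propositions \ref{prop-cal} and
\ref{prop-chain} and a partition of unity, we get
$\|D\si(g)\|_{W^{-1,q}(U_1)}\leq CE(g)^{1/2}$. So by Lemma \ref{lem-korn},
there is a solution $\si_0$ on $U_1$ such that
\begin{equation}\label{Lq}
\|\si(g)-\si_0\|_{L^q(U_1)}\leq CE(g)^{1/2}.
\end{equation}
In particular, $\si_0$ lies in a bounded subset of a finite dimensional space
of smooth sections. Thus it is bounded in $C^1$ on compact subsets of $U_1$,
independently of $g$.

Now cover $N$ by a second finite family of balls $B/2$ as in Section \ref{3},
such that the closure of each $3B$ lies in $U_1$. Let $U$ be the union of these
balls $B/2$. On each $2B$, the distance from $\si_0(x)$ to the image of $K_0$
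under \eqref{sigma} is a uniformly Lipschitz function of $x$. By \eqref{Lq},
it is small in $L^q$. Hence for small $\ep$, it is uniformly small on $B$.

It follows that $\si_0=\si(g_0)$ on the union of the balls $B$, for a smooth
metric $g_0$ which has values in $K$ on each of them. Since $D\si_0=0$, this
metric is compatible. Moreover, \eqref{Lq} shows that
$\|g-g_0\|_{L^1(B)}\leq CE(g)^{1/2}$. The result now follows from part (2) of
Corollary \ref{cor-gar} and Proposition \ref{prop-cal}.
\end{proof}

\begin{cor}\label{cor-main}
In the setting of Theorem \ref{thm-main}, we have:

(1) If $E(g)=0$, then near $N$ the metric $g$ agrees almost everywhere with a
smooth compatible metric.

(2) If no neighborhood of $N$ carries a compatible metric of the signature in
question, then $E$ has a positive lower bound on the admissible metrics.

(3) Suppose that the projective structure comes from a smooth metric $\hat g$,
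and that $N$ is connected. Assume that either $N=M$ is closed, $\hat g$ is
Riemannian of negative curvature and we are in case (R), or $\hat g$ is a
Ricci flat Lorentzian metric in dimension four whose curvature is invertible as
a map on two--forms, and we are in case (L). Then all admissible metrics
satisfy
$$
\inf_{t\in\R}\int_N|g-t\hat g|^2\leq C\,E(g).
$$
\end{cor}
\begin{proof}
Parts (1) and (2) are immediate. In (3), the left hand side is bounded, so we
may assume that $E(g)\leq\ep$. It suffices to see that $g_0$ is a constant
multiple of $\hat g$ along $N$. On a closed connected manifold which admits
negative curvature, Riemannian metrics with the same geodesics are proportional
\cite{Matveev-hyp}. In dimension four, a metric with the same geodesics as an
Einstein metric of non--constant curvature has the same Levi--Civita
connection. This extension of a theorem of Petrov is proved in \cite{KM}. So in
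the second case, $g_0$ is parallel for $\hat g$. It is therefore annihilated by
the values of the curvature, which fill $\mathfrak{so}(1,3)$, and the claim
follows.
\end{proof}

The Lorentzian case of part (3) applies to the Schwarzschild and Kerr metrics
of non--zero mass. Thus a continuous metric for which an open family of their
free fall trajectories almost maximizes proper time is close to them in $L^2$,
up to the choice of a unit of time.

\subsection{The quantitative Beltrami theorem}\label{4.3}
Let $\Om\subset\R^n$ be a bounded convex open set, with the Euclidean metric
as $h$. Let $g$ be a Borel metric on $\Om$ with $\La^{-1}\leq g\leq\La$, and
let $d_g$ be defined using curves in $\Om$. For $p,x\in\Om$, put
$$
e(p,x):=L_g([p,x])-d_g(p,x).
$$
For an open interval $Y\subset\Om$ on a line, let $e(Y)$ be the supremum of
$e(p,x)$ over $p,x\in Y$, and put $e(\emptyset):=0$. Denoting by $d\la$ the
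motion invariant measure on the space of lines, we define
$$
I(g):=\int e(\la\cap\Om)\,d\la,\qquad\de(g):=\sup_{p,x\in\Om}e(p,x).
$$
Of course, $I(g)\leq C\de(g)$. The triangle inequality shows that
$e(p,y)\geq e(p,x)+e(x,y)$ for $x\in[p,y]$. Hence $e$ is superadditive on
disjoint subintervals of a line.

\begin{thm}\label{thm-flat}
There is a constant $C=C(\Om,\La)$ with the following property. For each
metric $g$ as above, there is a Riemannian metric $g_0$ of constant curvature
on $\overline\Om$, whose geodesics are straight lines, such that
$C^{-1}\leq g_0\leq C$ and
$$
\int_\Om|g-g_0|^2\,dx\leq C\,I(g),\qquad
\sup_{\Om\times\Om}|d_g-d_{g_0}|\leq C\sqrt{\de(g)}.
$$
\end{thm}
\begin{proof}
Write $\si=\si(g)$, $I=I(g)$ and $\de=\de(g)$. If $I$ is bounded from below,
then the Euclidean metric has the required properties. So we may assume that
$I$ is small. In this proof, $B$ denotes an arbitrary ball.

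\textbf{Claim 1}: If $2B\subset\Om$, then there is a polynomial
$\si_B\in\cS$ such that
\begin{equation}\label{ball}
\int_B|\si-\si_B|^2\,dx\leq C\int e(\la\cap2B)\,d\la,
\end{equation}
where $C$ depends only on $n$ and $\La$.

The space $\cS$ is invariant under translations and dilations of the variable
$x$, and both sides of \eqref{ball} scale like the volume of $B$. So we may
assume that $B$ is the unit ball. Apply Theorem \ref{thm-main} to $M=2B$,
$N=\overline B$ and the family of all segments in $M$. Distances in $M$ are
at least as large as those in $\Om$, so $E(g)\leq\iint_{M\times M}e(p,x)$.
Parametrizing pairs of points by a line and two positions on it, we see that
this is bounded by the right hand side of \eqref{ball}. If $E(g)\leq\ep$, we
take $\si_B=\si(g_0)$, which lies in $\cS$ by \eqref{flat-sol}. Otherwise, we
take the identity matrix. This proves Claim 1.

\medskip

Let $\varrho$ be the distance to $\partial\Om$. Choose a Whitney family of
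balls $B_i$, with centers $z_i$ and radii $r_i=\varrho(z_i)/10$, such that the
$B_i/2$ cover $\Om$ and the $2B_i$ have bounded overlap. Take a partition of
unity $\ph_i$ with supports in $\frac34B_i$ and
$|\partial^j\ph_i|\leq Cr_i^{-j}$. Put $\si_i:=\si_{B_i}$ and
$\si_0:=\si_1$.

\textbf{Claim 2}: We have $\int_\Om|\si-\si_0|^2\,dx\leq CI$.

Put $a_i^2:=\int e(\la\cap2B_i)\,d\la$. On each line, the intervals
$\la\cap2B_i$ have bounded overlap, so any finite collection of them splits
into a bounded number of disjoint families. Superadditivity thus gives
$\sum a_i^2\leq CI$.

If $\frac34B_i$ meets $\frac34B_k$, then $r_i$ and $r_k$ are comparable, and
$B_i\cap B_k$ contains a ball of comparable radius. Since $\si_i-\si_k$ is a
quadratic polynomial, \eqref{ball} implies that
$$
r_i^j\|\partial^j(\si_i-\si_k)\|_{L^2(B_i)}\leq C(a_i+a_k)
$$
for all $j\leq3$. Define $\tilde\si:=\sum\ph_k\si_k$, so that
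$\tilde\si-\si_i=\sum_k\ph_k(\si_k-\si_i)$. Estimating this on $\frac34B_i$,
using $\partial^3\si_i=0$ and summing over $i$, we obtain
\begin{equation}\label{whitney}
\|\si-\tilde\si\|^2_{L^2(\Om)}
+\|\varrho^3\partial^3\tilde\si\|^2_{L^2(\Om)}
+\|\tilde\si-\si_0\|^2_{H^2(B_1/2)}\leq CI.
\end{equation}
For smooth functions $f$ on $\Om$ and $j=0,1,2$, we have the Hardy inequality
\begin{equation}\label{hardy}
\|\varrho^jf\|_{L^2(\Om)}\leq C\big(\|\varrho^{j+1}\partial f\|_{L^2(\Om)}
+\|f\|_{L^2(B_1/2)}\big).
\end{equation}
Indeed, consider a ray from $z_1$ with parameter $t$, which leaves $\Om$ at
$t=t_1$. By convexity, $\varrho$ is comparable to $t_1-t$ on this ray.
Integration by parts gives
$$
\int_{t_0}^{t_1}(t_1-t)^{2j}f^2\,dt\leq
C\int_{t_0}^{t_1}(t_1-t)^{2j+2}(f')^2\,dt+Cf(t_0)^2,
$$
and \eqref{hardy} follows by averaging over $t_0\in(r_1/4,r_1/2)$ and over the
rays. Applying \eqref{hardy} to the derivatives of order $j=0,1,2$ of
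$\tilde\si-\si_0$ and using \eqref{whitney}, we obtain Claim 2.

\medskip

By Claim 2, $\si_0$ lies in a bounded subset of $\cS$, so it is uniformly
Lipschitz on $\Om$. It is close in $L^2$ to $\si$, whose values lie in a fixed
compact set of positive definite matrices. Since $\Om$ is convex and $I$ is
small, the values of $\si_0$ on $\overline\Om$ are uniformly close to that
set. Hence $\si_0=\si(g_0)$ for a metric $g_0$ with $C^{-1}\leq g_0\leq C$.
This metric is compatible, so it has constant curvature, and Claim 2 gives the
first estimate.

For the second estimate, fix $y\in\Om$. Let $B^j$ be the image of $B_1$ under
the dilation with center $y$ and factor $\theta^j$, so its radius is
$\rho_j=\theta^jr_1$. By convexity, $2B^j\subset\Om$. We choose $\theta<1$,
independently of $y$, so close to one that $B^j\cap B^{j+1}$ contains a ball of
radius $\rho_j/2$.

\textbf{Claim 3}: The mean value of $|g-g_0|^2$ over $B^i$ is at most
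$C\de/\rho_i$.

By \eqref{ball}, the mean value of $|\si-\si_{B^j}|^2$ over $B^j$ is at most
$C\de/\rho_j$. All the balls $B^i$ with $i\geq j$ lie in a fixed multiple of
$B^j$. So on these balls, the polynomial $\si_{B^j}-\si_{B^{j+1}}$ is bounded
by $C(\de/\rho_j)^{1/2}$. Since $\si_{B^0}=\si_0$, summing a geometric series
over $j<i$ proves Claim 3.

\medskip

Now fix $p\in\Om$, and put $v(x):=(x-p)/|x-p|$, $u:=d_g(p,\cdot)$ and
$u_0:=d_{g_0}(p,\cdot)$. Almost everywhere we have $|du|_g\leq1$, and hence
$$
|du-\be(g,v)|_g^2\leq2\Big(1-\frac{du(v)}{F(g,v)}\Big)
\leq C\big(F(g,v)-du(v)\big).
$$
The integral of the last bracket along almost any segment starting at $p$ is
the excess of that segment, so it is at most $\de$. In polar coordinates
around $p$, we conclude that its integral over $B^i$ is at most
$C\de\rho_i^{n-1}$, whatever the position of $p$.

On the other hand, segments are geodesics of $g_0$. By the first variation
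formula, the function $L_{g_0}([p,\cdot])$ has differential $\be(g_0,v)$ away
from $p$. This form has norm one for $g_0$, so the function equals $u_0$.
Together with Claim 3, we see that the mean value of $|d(u-u_0)|^2$ over $B^i$
is at most $C\de/\rho_i$.

By the Poincar\'e inequality, the mean values of $u-u_0$ over $B^i$ and
$B^{i+1}$ differ by at most $C(\de\rho_i)^{1/2}$. Summing over $i$, we find
that $(u-u_0)(y)$ differs from the mean value over $B_1$ by at most
$C\sqrt\de$. This holds for every $y\in\Om$, and $u-u_0$ vanishes at $y=p$. The
second estimate follows.
\end{proof}

\subsection{Sharpness}\label{4.4}
We finish by showing that the form of Theorem \ref{thm-flat} is optimal.

\begin{prop}\label{prop-sharp}
Let $\La\geq4$. In Theorem \ref{thm-flat}, neither $I(g)$ nor $\sqrt{\de(g)}$
can be replaced by a higher power. Moreover, the estimate
$\|g-g_0\|_{L^s}\leq C\sqrt{I(g)}$ fails for each $s>2$.
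\end{prop}
\begin{proof}
Take a non--zero function $\ph\geq0$ in $C_c^\infty(\Om)$, and put
$g_t:=(1+t\ph)^2h$ for small $t>0$. The differential of
$L_{g_t}([p,\cdot])$ has radial component $1+t\ph$, and its other components
are $O(t)$, uniformly in $p$. So its norm for $g_t$ is at most $1+Ct^2$. Hence
$\de(g_t)$ and $I(g_t)$ are $O(t^2)$, and
\begin{equation}\label{dt}
d_{g_t}(p,x)=|p-x|+t\int_{[p,x]}\ph+O(t^2).
\end{equation}
Suppose that along a sequence $t\to0$, metrics $g_0$ as in the theorem
approximate $g_t$ up to $o(t)$, in either of the two senses. Let $B$ be a ball
on which $\ph$ vanishes, so $g_t$ and $d_{g_t}$ are Euclidean on $B$. Consider
the maps which send $\si(g_0)\in\cS$ to the restriction to $B$ of $g_0$, and to
the lengths of the segments in $B$. Both maps are injective, and they have
injective derivative at the identity matrix. Since $\cS$ is finite dimensional
and $\si(g_0)$ stays in a compact set of positive definite solutions, it
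follows that $g_0=h+o(t)$ uniformly on $\Om$. This is incompatible with the
definition of $g_t$, respectively with \eqref{dt}.

For the last claim, let $g$ be $4h$ on a ball of radius $t$ around a fixed
interior point, and $h$ elsewhere. Only lines which meet this ball have non--zero
excess, and it is at most $2t$. So $I(g)\leq Ct^n$. The metrics $g_0$ in the
theorem are uniformly Lipschitz, so comparing with $g$ on the ball and on the
surrounding annulus gives $\|g-g_0\|_{L^s}\geq ct^{n/s}$ for small $t$.
\end{proof}

\begin{remark}
It would not suffice to assume that the shortest curves of $g$ stay close to
straight segments. The distance of any norm on $\R^n$ is a locally uniform
limit of distances of uniformly bounded and uniformly positive Riemannian
metrics, see \cite{BBF}. If the norm is strictly convex, then their shortest
curves converge to segments, although the limit need not be Riemannian. Theorem
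\ref{thm-flat} shows that in this situation the lengths of the segments
themselves must stay away from being minimal.
\end{remark}

\end{document}
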